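\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.2in,right=1.2in,top=1.1in,bottom=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\bigO}{O}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\symE}{E^{(3)}}
\newcommand{\Dsys}{|\mathfrak D|}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cc}{CC$_3$ }

\title[Monodromy of Catanese--Ciliberto surfaces]{A short proof of big monodromy and the Tate Conjecture for Catanese--Ciliberto surfaces}
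\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyons showed that the Catanese--Ciliberto family of surfaces with $p_g=q=1$ and $K^2=3$ has Zariski-dense orthogonal monodromy, and deduced the semisimplicity and Tate conjectures for its members. We give a short proof of both theorems. It needs no computer calculation, no description of the discriminant, and no theory of motives.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Every ground field below is contained in $\C$.

The Tate Conjecture for divisors is open for most surfaces of general type. Surfaces with $p_g=1$ are more approachable than the rest, because the construction of Kuga and Satake \cite{KS} places their middle cohomology inside the cohomology of an abelian variety, where the theorems of Faltings apply. The construction is transcendental, so one has to show that it respects the Galois action. Deligne \cite{Del-K3} saw that large monodromy forces this.

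We consider the minimal surfaces with $p_g=q=1$, $K^2=3$ and Albanese fibers of genus three, which were classified by Catanese and Ciliberto \cite{CC}. Following Lyons \cite{Lyons}, we call them \emph{\cc surfaces}, and call them \emph{admissible} when $K$ is ample. The admissible ones are the fibers of a smooth projective family $\pi:\mathcal X\to\mathcal S$ with five-dimensional base. For $\sigma\in\mathcal S(\C)$, let $\mathbb V_\sigma\subseteq H^2(\mathcal X_\sigma,\Q)(1)$ consist of the classes orthogonal to $K$ and to an Albanese fiber, and let $\phi_\sigma$ be the cup product on $\mathbb V_\sigma$. Our aim is to reprove the two main theorems of \cite{Lyons}.

\medskip

\noindent\textbf{Theorem A} (Lyons)\textbf{.} \emph{For every $\sigma\in\mathcal S(\C)$, the group $\pi_1(\mathcal S(\C),\sigma)$ acts on $\mathbb V_\sigma$ through a Zariski-dense subgroup of $\bigO(\mathbb V_\sigma,\phi_\sigma)$.}

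\medskip

\noindent\textbf{Theorem B} (Lyons)\textbf{.} \emph{Suppose $X$ is an admissible \cc surface over a finitely generated field $k_0\subseteq\C$ with algebraic closure $k$. Then for every prime $\ell$:
\begin{itemize}
\item[(i)] $H^2(X_k,\Q_\ell)(1)$ is a semisimple representation of $\Gal(k/k_0)$;
\item[(ii)] a class in $H^2(X_k,\Q_\ell)(1)$ has open stabilizer in $\Gal(k/k_0)$ if and only if it is a $\Q_\ell$-linear combination of classes of divisors on $X_k$.
\end{itemize}}

\medskip

The surfaces in question move in a linear system $\Dsys$ on the symmetric cube $\symE$ of an elliptic curve. This system is not very ample, which is the obstacle to Theorem A. Lyons overcomes it by proving, for one curve $E$, that the discriminant of $\Dsys$ has a single divisorial component, whose general point is a surface with one node. That step rests on Gr\"obner basis and numerical computations with a pencil having $42$ singular members. He then obtains Theorem B by adapting Andr\'e's work \cite{Andre}: the Kuga--Satake correspondence is shown to be motivated, and is descended to a finite extension of $k_0$. Later, Moonen \cite{Moonen} proved the Tate and Mumford--Tate conjectures in degree two for every variety with $h^{2,0}=1$ that lies in a family with nonconstant periods. His theorem yields Theorem B but does not identify the monodromy group. Its proof uses Andr\'e's motives, norm functors, and a case analysis according to the endomorphism field of the Hodge structure.

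Our approach is to exploit the four base points of $\Dsys$. Blowing them up gives a morphism $\varphi$ to $\ps^4$. By looking at the exceptional planes, we see that $\varphi$ is birational onto its image and contracts only finitely many curves. These two properties imply that the monodromy is irreducible, whatever the discriminant may be. Projective duality supplies one reflection, and linear algebra then gives density, for every $E$. For Theorem B, density shows that the Kuga--Satake embedding is Galois-equivariant up to a character, and the Clifford relation shows that the square of this character is trivial.

Several of the ideas are borrowed. Writing equations for $\Dsys$ on an \'etale cover is due to Takahashi \cite{Tak} and H.~Ishida \cite{HIsh}, and is also the starting point of \cite{Lyons}. We use a cover of degree nine instead of three. For the Heisenberg symmetry behind it, compare \cite{ADHPR}; Hesse cubics were applied to these surfaces by M.-N.~Ishida \cite{MIsh}. That $\Dsys$ has four simple base points is known from \cite{CC,Pol,Lyons}, though we reprove it. The irreducibility argument works on the fiber square of the universal divisor, as do Voisin \cite{Voisin} and, in the language of moments, Katz \cite{Katz}. A related irreducibility theorem, for varieties with isolated singularities, is due to Di Gennaro and Franco \cite{DGF}. Lemma \ref{group_lem} is a variant of a lemma of Deligne \cite[\S4.4]{Del-W2}, and its last step is in the spirit of Steinberg's theorem on exterior powers of reflection representations. Finally, \S\ref{Tate_sec} is a shortened form of Deligne's rigidity argument \cite[\S6]{Del-K3}. It uses the odd rank of $\mathbb V_\sigma$ as in \cite[\S6.2]{Andre}, and the freedom to make finitely generated field extensions as in \cite[\S1]{Moonen}.

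\medskip

The paper is arranged as follows. We recall the classification in \S\ref{prelim_sec} and study $\varphi$ in \S\ref{map_sec}. Theorems A and B are proved in \S\ref{mon_sec} and \S\ref{Tate_sec}. No result of \cite{Lyons}, \cite{Andre} or \cite{Moonen} is used.

\medskip

\noindent\textbf{Conventions and notations:}

Varieties are complex and cohomology has rational coefficients unless we say otherwise. We drop Tate twists in \S\ref{mon_sec}. Cup products on a surface are written $a\cdot b$, and $Z(\Psi)$ is the zero divisor of a section $\Psi$.

\section{Preliminaries on \cc surfaces}\label{prelim_sec}

\begin{defn}
A \emph{\cc surface} is a minimal smooth projective surface with $p_g=q=1$ and $K^2=3$ whose general Albanese fiber $F$ has genus $3$. It is \emph{admissible} if $K$ is ample. Over a field that is not algebraically closed, these conditions are imposed on the base change to the algebraic closure.
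\end{defn}

Let $E$ be an elliptic curve, and view $\symE$ as the variety of effective divisors of degree $3$ on $E$. Adding up the points of a divisor defines a $\ps^2$-bundle $\AJ:\symE\to E$. Let $D_0\subseteq\symE$ be the reduced surface of divisors containing $0$, and put
\[
G_0=\AJ^{-1}(0),\qquad \mathfrak D=4D_0-G_0,\qquad L=\mathcal O_{\symE}(\mathfrak D).
\]
Write $X_s$ for the divisor given by $s\in\Dsys$, and $U\subseteq\Dsys$ for the open set where $X_s$ is smooth.

\begin{thm}[Catanese--Ciliberto {\cite[\S3]{CC}}]\label{classification}
The set $U$ is nonempty. For $s\in U$, the surface $X_s$ is an admissible \cc surface, on which $D_0$ and $G_0$ cut out the numerical classes of $K$ and $F$. Every admissible complex \cc surface $X$ arises in this way, with $E=\Alb(X)$.
\end{thm}

The family $\pi:\mathcal X\to\mathcal S$ is obtained by carrying out this construction for the universal elliptic curve over a modular curve $Y_1(N)$, with $N>3$. Thus the fiber of $\mathcal S\to Y_1(N)$ at a point representing $E$ is $U$, and over it $\pi$ is the family $(X_s)_{s\in U}$.

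By Noether's formula $X_s$ has Euler number $9$, so $b_2=11$. As $p_g=1$, the cup product has signature $(3,8)$. We have $K^2=3$, $K\cdot F=4$ and $F^2=0$, so $K$ and $F$ span a plane of signature $(1,1)$. Hence
\begin{equation}\label{signature}
\mathbb V_s\text{ has dimension $9$ and signature $(2,7)$.}
\end{equation}
Since $K$ is ample, the integral classes in the spaces $\mathbb V_s$ form a variation of Hodge structure $\mathbb V_\Z$ that is polarized, up to sign, by the cup product. Its Hodge numbers are $h^{1,-1}=h^{-1,1}=1$ and $h^{0,0}=7$.

\section{The map defined by $\Dsys$}\label{map_sec}

In this section and the next, $E$ is an arbitrary complex elliptic curve.

\subsection{}

Fix one of the four subgroups $C\subseteq E$ of order $3$. Embed $E$ in the plane in Hesse form
\[
u^3+v^3+w^3=3\lambda uvw,\qquad 0=(0:1:-1).
\]
Then $uvw$ cuts out the reduced divisor $E[3]$. The translations by $E[3]$ are generated by the cyclic permutation of $(u,v,w)$ and by $\mathrm{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. The symmetries of the Hesse pencil that fix $0$ act on $E[3]$ through $\mathrm{SL}_2(\mathbb F_3)$, so we may arrange that $u$ cuts out $C$. (See \cite{AD} for these classical facts.)

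Let $\ps^2$ be the dual plane, in which $(x:y:z)$ stands for the line on which
\[
I:=ux+vy+wz
\]
vanishes. Define $\Phi:E\times\ps^2\to\symE$ by sending $(p,l)$ to the translate by $-p$ of the divisor $l\cap E$. Three points of $E$ are collinear exactly when their sum is $0$, so $\Phi$ is the base change of $-3:E\to E$ along $\AJ$. It is therefore an \'etale Galois cover, whose group $E[3]$ translates $p$ and $l$ simultaneously. The two generators act on forms in $(u,v,w;x,y,z)$ by permuting both triples cyclically, and by $\mathrm{diag}(1,\omega,\omega^2;1,\omega^2,\omega)$. Both fix $I$ and $uvw$.

From the definitions, $\Phi^*D_0=Z(I)$ and $\Phi^*G_0=Z(uvw)$. Hence
\[
\Phi^*L\simeq\mathcal O_E(1)\boxtimes\mathcal O_{\ps^2}(4).
\]
In particular, $L$ is ample and restricts to $\mathcal O(4)$ on each fiber of $\AJ$. The sections of $L$ are the invariant rational functions $uvw\,\Psi/I^4$, where $\Psi$ is a form of bidegree $(1,4)$, so we identify them with the invariant forms $\Psi$. Such a form is determined by its coefficient of $u$, which can be any combination of the quartic monomials $x^ay^bz^c$ with $b\equiv c\pmod 3$. This gives the following basis of $H^0(\symE,L)$:
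\begin{align*}
\Psi_1&=ux^4+vy^4+wz^4,\\
\Psi_2&=uxy^3+vyz^3+wzx^3,\\
\Psi_3&=uxz^3+vyx^3+wzy^3,\\
\Psi_4&=xyz\,I,\\
\Psi_5&=uy^2z^2+vz^2x^2+wx^2y^2.
\end{align*}
A subgroup of order $3$ is itself a divisor of degree $3$. We write $b_C\in\symE$ for the point given by $C$.

\begin{lem}\label{bp}
The base points of $\Dsys$ are the four points given by the subgroups of order $3$. Moreover:
\begin{enumerate}
\item[(a)] At $b_C$, the sections $\Psi_1,\Psi_2,\Psi_3$ give local coordinates, while $\Psi_4$ and $\Psi_5$ vanish to orders $3$ and $2$.
\item[(b)] At the other base points, $\Psi_4$ vanishes to order $1$.
\item[(c)] The divisors $Z(\Psi_4)$ and $Z(\Psi_5)$ have no common component.
\end{enumerate}
\end{lem}

\begin{proof}
The point $((0:1:-1),(1:0:0))$ lies over $b_C$. Setting $v=x=1$, we have local coordinates $u,y,z$ there, and $w=-1+O(u)$. The terms of lowest degree in $\Psi_1,\dots,\Psi_5$ are
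\[
u,\qquad -z,\qquad y,\qquad yz(u+y-z),\qquad z^2-y^2.
\]
This proves (a). As $C$ was arbitrary, it also shows that all four subgroups give base points.

Conversely, let $(p,l)$ be a common zero of the $\Psi_i$. Suppose first that $xyz=0$, say $z=0$. Then $uxy^3=vyx^3=wx^2y^2=0$, so $xy=0$. Up to cyclic permutation we get $l=(1:0:0)$, and then $\Psi_1=0$ gives $u=0$. Thus $\Phi(p,l)=b_C$.

Suppose next that $xyz\neq0$. Then the nonzero vector $(ux,vy,wz)$ is orthogonal to
\[
(1,1,1),\qquad (x^{-3},y^{-3},z^{-3}),\qquad (x^3,y^3,z^3),
\]
and to the cyclic shifts of the last vector. By the Vandermonde determinant, two of $x^3,y^3,z^3$ agree. If the third were different, then $(1,1,1)$ and the shifts of $(x^3,y^3,z^3)$ would span $\C^3$. So $x^3=y^3=z^3$, and $l$ meets $E$ in the three distinct points $(0:z:-y)$, $(z:0:-x)$, $(y:-x:0)$ of $E[3]$. Since $I=0$, one of them is $p$. Hence $\Phi(p,l)$ consists of $0$ and two other $3$-torsion points with sum $0$, and is a subgroup. Near $(p,l)$, the divisor $Z(\Psi_4)$ coincides with $Z(I)$, which is a $\ps^1$-bundle over $E$ and thus smooth. This proves the first assertion and (b).

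The components of $Z(\Psi_4)$ in $E\times\ps^2$ are $Z(x)$, $Z(y)$, $Z(z)$ and $Z(I)$. Take $p=(u:v:w)$ with $uvw\neq0$, and $l=(v:-u:0)$. Then $z=I=0$ at $(p,l)$, but $\Psi_5=wu^2v^2\neq0$. By cyclic symmetry, (c) follows.
\end{proof}

\subsection{}

Let $M$ be the blow-up of $\symE$ at the four base points, with exceptional planes $e_C$. By Lemma \ref{bp}(a), applied to each $C$, the system $\Dsys$ defines a morphism
\[
\varphi:M\to\ps^4,\qquad \varphi^*\mathcal O(1)=L\bigl(-\textstyle\sum_C e_C\bigr),
\]
which maps each $e_C$ isomorphically onto a plane $\Pi_C$. Put $Y=\varphi(M)$.

\begin{prop}\label{map_prop}
The morphism $\varphi$ contracts only finitely many curves. It is an isomorphism over a dense open subset $Y^\circ\subseteq Y$, which can be chosen to meet no line contained in $Y$.
\end{prop}

\begin{proof}
In the coordinates attached to $C$, the plane $\Pi_C$ is given by $\Psi_4=\Psi_5=0$. Regard $\Psi_4$ and $\Psi_5$ as sections of $\varphi^*\mathcal O(1)$. By Lemma \ref{bp}, the only prime divisor of $M$ on which both vanish is $e_C$, and $\Psi_5$ vanishes simply along it. So there is a closed set $T_C\subseteq M$ of dimension at most $1$ such that
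\begin{equation}\label{key}
\varphi^{-1}(\Pi_C)=e_C\quad\text{as schemes, away from }T_C.
\end{equation}

Consider an irreducible curve contracted by $\varphi$. It does not lie in an exceptional plane, so the ample bundle $L$ has positive degree on it. Since $\varphi^*\mathcal O(1)$ has degree zero on it, the curve meets some $e_C$. It therefore maps into $\Pi_C$, and by (\ref{key}) it is a component of $T_C$. This proves the first claim.

Again by (\ref{key}), the scheme-theoretic fiber of $\varphi$ over a point of $\Pi_C\setminus\varphi(T_C)$ is a single reduced point. Being proper, $\varphi$ is a closed immersion over a neighborhood of such a point. So it is an isomorphism over a dense open set $Y^\circ\subseteq Y$.

Shrink $Y^\circ$ so that its preimage avoids the fiber of $M\to E$ over $0$. This fiber contains all the $e_C$. A line in $Y$ meeting $Y^\circ$ would lift to a rational curve of degree $1$ with respect to $\varphi^*\mathcal O(1)$. That curve would lie in another fiber of $M\to E$, which is a plane on which $\varphi^*\mathcal O(1)$ is $\mathcal O(4)$. This is impossible.
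\end{proof}

\section{Big monodromy}\label{mon_sec}

\subsection{}

Fix $s\in U$. Put $V=\mathbb V_s$, and let $\Gamma\subseteq\bigO(V)$ be the image of $\pi_1(U(\C),s)$. Every point of $\mathcal S(\C)$ lies in a subvariety of the form $U$, so Theorem A is a consequence of:

\begin{thm}\label{supp_thm}
For every $E$, the group $\Gamma$ is Zariski-dense in $\bigO(V)$.
\end{thm}

The choice of $s$ is immaterial, because $U$ is connected. For $t\in\Dsys$, let $H_t\subseteq\ps^4$ be the corresponding hyperplane and put $M_t=\varphi^{-1}(H_t)$. When $t\in U$, the surface $M_t$ is the blow-up of $X_t$ at the four base points. Now $H^2(M)$ is spanned by $D_0$, $G_0$ and the $e_C$. So pullback identifies $V$, compatibly with monodromy, with the orthogonal complement of the image of $H^2(M)$ in $H^2(M_s)$.

We use three theorems of Deligne \cite[3.2.17, 4.1.1, 4.2.6]{Del-H2}. Let $P$ be a smooth variety with a smooth projective compactification $\bar P$.
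\begin{enumerate}
\item[(D1)] The image of $H^n(\bar P)\to H^n(P)$ is the part of weight $n$, which is the lowest weight.
\item[(D2)] If $P$ is smooth and projective over a smooth connected base, then each monodromy-invariant class on a fiber is the restriction of a class on $\bar P$.
\item[(D3)] In the situation of (D2), monodromy acts semisimply on the cohomology of a fiber.
\end{enumerate}

\begin{prop}\label{irred}
The group $\Gamma$ acts irreducibly on $V\otimes\C$.
\end{prop}

\begin{proof}
By (D3), it is enough to show that an endomorphism of $V$ commuting with $\Gamma$ is a scalar. View such an endomorphism as an invariant class $\alpha\in V\otimes V\subseteq H^4(M_s\times M_s)$.

Let $\Omega\subseteq M\times M$ be the open set of pairs with $\varphi(q)\neq\varphi(q')$. Its complement $M\times_YM$ is the union of the diagonal and a closed set lying over $Y\setminus Y^\circ$. This closed set has dimension at most $2$, since by Proposition \ref{map_prop} the fibers of $\varphi$ are finite apart from finitely many of dimension $1$. We take $s$ general, so that $H_s$ contains the image of none of its components. Then the complement of
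\[
\Omega_s:=\Omega\cap(M_s\times M_s)
\]
in $M_s\times M_s$ is the union of the diagonal $\Delta$ and a set of dimension at most $1$.

Inside the incidence scheme
\[
\{(q,q',t)\in M\times M\times\Dsys \ : \ q,q'\in M_t\},
\]
consider the open subsets $P_U$, where $t\in U$, and $P_\Omega$, where $(q,q')\in\Omega$. The first is smooth and projective over $U$, with fibers $M_t\times M_t$. The second is a $\ps^2$-bundle over $\Omega$. Their union is smooth and connected, and we choose a smooth projective compactification $\bar P$ of it. By (D2), $\alpha$ extends to a class $\bar\alpha\in H^4(\bar P)$.

Let $h$ be the hyperplane class of $\Dsys$. The projective bundle formula gives
\[
\bar\alpha|_{P_\Omega}=\beta_0+\beta_1h+\beta_2h^2,\qquad \beta_i\in H^{4-2i}(\Omega).
\]
This decomposition respects mixed Hodge structures, and the left side has weight $4$. So $\beta_0$ has weight $4$, and by (D1) it extends to a class $\beta\in H^4(M\times M)$. On $\Omega_s\times\{s\}$ the class $h$ vanishes, so $\alpha$ and $\beta$ agree there. Their difference on $M_s\times M_s$ therefore comes from $H_4$ of the complement of $\Omega_s$, which is spanned by $[\Delta]$. Thus
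\[
\alpha=\beta|_{M_s\times M_s}+c\,[\Delta]\qquad\text{for some }c\in\Q.
\]
As a correspondence, the first term kills $V$, by the K\"unneth formula and the orthogonality of $V$ to $H^2(M)$. Hence $\alpha$ acts on $V$ as the scalar $c$.
\end{proof}

\subsection{}

For $\delta\in V$ with $\delta\cdot\delta=-2$, let $r_\delta$ be the reflection $a\mapsto a+(a\cdot\delta)\delta$. To find one in $\Gamma$ we use the biduality theorem \cite[Ch.~1, \S1]{GKZ}. If $Y'\subsetneq\ps^4$ is closed and irreducible, its dual $Y'^\vee$ is the closure of the set of hyperplanes tangent to $Y'$ at a smooth point. The theorem says that $(Y'^\vee)^\vee=Y'$, and that the points of tangency of a general member of $Y'^\vee$ form a dense subset of a linear space of dimension $3-\dim Y'^\vee$.

\begin{prop}\label{reflection}
The group $\Gamma$ contains $r_\delta$ for some integral class $\delta\in V$ with $\delta\cdot\delta=-2$.
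\end{prop}

\begin{proof}
Let $t\in Y^\vee$ be general. We claim that $M_t$ is smooth except for one node.

The linear space along which $H_t$ is tangent to $Y$ meets $Y^\circ$, so it is a point by Proposition \ref{map_prop}. Thus $Y^\vee$ is a hypersurface, and the Gauss map $Y^\circ\to Y^\vee$ is birational. If $Y^\circ$ is written locally as the graph of a function, the differential of the Gauss map has the same rank as the Hessian of that function. The Hessian is therefore nondegenerate at the point of tangency of $H_t$. So over $Y^\circ$, the surface $M_t$ has exactly one singular point, and it is a node.

By generic smoothness, $M\setminus\varphi^{-1}(Y^\circ)$ is a finite union of smooth locally closed sets, each mapping submersively to the smooth locus of an irreducible closed set $Y_i\subsetneq Y$. If $M_t$ were singular at a point of the $i$th set, we would have $t\in Y_i^\vee$. But $Y_i^\vee$ is a proper irreducible subvariety of $\Dsys$, and by biduality it differs from the hypersurface $Y^\vee$. So it does not contain the general point $t$ of $Y^\vee$. This proves the claim.

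Join $t$ by a line to a point of $U$ whose divisor misses the node. A small loop around $t$ in this line lies in $U$. By the Picard--Lefschetz formula \cite[\S6]{Lamot}, it acts on $H^2$ as the reflection in an integral class $\delta$ of square $-2$. It fixes the classes coming from $M$, so $\delta$ is orthogonal to them. Transporting $\delta$ to $s$ finishes the proof.
\end{proof}

\begin{lem}\label{group_lem}
Let $V_\Z$ be an integral lattice of signature $(2,7)$, and put $V=V_\Z\otimes\Q$. Suppose that $\Gamma\subseteq\bigO(V_\Z)$ acts irreducibly on $V\otimes\C$ and contains $r_\delta$ for some $\delta\in V_\Z$ of square $-2$. Then $\Gamma$ is Zariski-dense in $\bigO(V)$.
\end{lem}

\begin{proof}
Let $\mathfrak g\subseteq\mathfrak{so}(V)=\ext^2V$ be the Lie algebra of the Zariski closure of $\Gamma$. It is stable under $\Gamma$. As $\det r_\delta=-1$, we need only show that $\mathfrak g=\ext^2V$.

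The orbit $R=\Gamma\delta$ spans $V$, and $r_\epsilon\in\Gamma$ for each $\epsilon\in R$. Make $R$ into a graph by joining nonorthogonal vectors. The connected components are permuted transitively by $\Gamma$, so their spans split $V$ into an orthogonal direct sum of isometric subspaces. The number of components thus divides both $2$ and $7$, and $R$ is connected.

Also, $R$ is infinite. Otherwise $\sum_{\epsilon\in R}(a\cdot\epsilon)^2$ would be a definite invariant quadratic form in $a$, whereas by Schur's lemma every invariant form is a multiple of the given indefinite one. A vector is determined by its products with a basis chosen from $R$, so there are $\delta_1,\delta_2\in R$ with $|\delta_1\cdot\delta_2|>2$. They span a nondegenerate plane $W_2$. The element $r_{\delta_1}r_{\delta_2}$ fixes $W_2^\perp$ and has trace $(\delta_1\cdot\delta_2)^2-2>2$ on $W_2$. It therefore has infinite order in the one-dimensional group $\SO(W_2)$, and so $\ext^2W_2\subseteq\mathfrak g$.

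Since $R$ is connected, we can extend $\delta_1,\delta_2$ to a basis $\delta_1,\dots,\delta_9\in R$ in which each vector after the first is joined to an earlier one. Let $W_j$ be the span of the first $j$ vectors. Assume that $\ext^2W_j\subseteq\mathfrak g$ for some $2\leq j<9$, and put
\[
\epsilon=\delta_{j+1},\qquad W'=\{b\in W_j \ : \ \epsilon\wedge b\in\mathfrak g\}.
\]
Choose $a\in W_j$ with $a\cdot\epsilon=1$. For $b\in W_j\cap\epsilon^\perp$ we have
\[
\epsilon\wedge b=r_\epsilon(a\wedge b)-a\wedge b\in\mathfrak g.
\]
So $W'$ contains a nonzero vector of $W_2$. Next, for $i\leq j$ and $b\in W_j$ we have
\[
r_{\delta_i}(\epsilon\wedge b)\equiv\epsilon\wedge r_{\delta_i}(b)\pmod{\ext^2W_j}.
\]
So $W'$ is stable under $r_{\delta_i}$, and hence contains $\delta_i$ as soon as it contains a vector not orthogonal to $\delta_i$. It follows that $W'$ contains $\delta_1$ or $\delta_2$, and then all of $\delta_1,\dots,\delta_j$. Thus $\ext^2W_{j+1}\subseteq\mathfrak g$, and the lemma follows by induction.
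\end{proof}

\noindent\emph{Proof of Theorem A.} By (\ref{signature}) and Propositions \ref{irred} and \ref{reflection}, Lemma \ref{group_lem} applies to the monodromy group $\Gamma$. This gives Theorem \ref{supp_thm}, and hence Theorem A. \qed

\section{Applications to Galois representations}\label{Tate_sec}

\subsection{}

We need two standard results. Here $C^+$ denotes the even Clifford algebra.

\begin{thm}[Kuga--Satake \cite{KS}, Deligne {\cite[Prop.~5.7]{Del-K3}}]\label{KS_thm}
Let $\mathbb V_\Z$ be a polarized integral variation of Hodge structure of type $\{(-1,1),(0,0),(1,-1)\}$, with $h^{1,-1}=1$, on a smooth connected complex variety $U$. Over some connected finite \'etale cover $U'$ of $U$, there are an abelian scheme $f:\mathcal A\to U'$, a subring $B\subseteq\End_{U'}(\mathcal A)$, and an isomorphism
\[
\kappa:C^+(\mathbb V_\Z\otimes\Q)\xrightarrow{\ \sim\ }\underline{\End}_B(R^1f_*\Q)
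\]
of variations of Hodge structure that respects the algebra structures.
\end{thm}

\begin{thm}[Faltings {\cite[Ch.~VI]{FW}}]\label{Faltings}
Let $A$ be an abelian variety over a finitely generated field $k_1$ of characteristic zero. Then $\Gal(\bar k_1/k_1)$ acts semisimply on $H^1(A_{\bar k_1},\Q_\ell)$, and its commutant is spanned over $\Q_\ell$ by the endomorphisms of $A$.
\end{thm}

\subsection{}

Let $X$ and $k_0$ be as in Theorem B. By Theorem \ref{classification}, we have $X_\C\simeq X_s$ for some $E$ and some $s\in U$. Apply Theorem \ref{KS_thm} and lift $s$ to $U'$. After passing to a further cover of degree at most two, $\pi_1(U'(\C),s)$ acts on $V=\mathbb V_s$ through $\SO(V)$. Its image has finite index in $\Gamma$, so it is Zariski-dense in $\SO(V)$ by Theorem \ref{supp_thm}. Put $H=H^1(\mathcal A_s,\Q)$, and let a subscript $\ell$ denote tensor product with $\Q_\ell$.

Let $\theta$ be the product, in the Clifford algebra, of the nine vectors of an orthogonal basis of $V$. This element is odd, central and invariant under $\SO(V)$, and $c:=\theta^2$ lies in $\Q^\times$. Define
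\[
\gamma:V\to\End_B(H),\qquad \gamma(a)=\kappa_s(a\theta).
\]
The map $a\mapsto a\theta$ is injective and $\SO(V)$-equivariant. So $\gamma$ is an injective morphism of Hodge structures that commutes with monodromy. It satisfies
\begin{equation}\label{square}
\gamma(a)^2=c\,(a\cdot a)\,\mathrm{id}_H.
\end{equation}

\begin{prop}\label{equivariant}
There are a finitely generated extension $k_1\subseteq\C$ of $k_0$ and a model of $\mathcal A_s$ over $k_1$ such that $\Gal(\bar k_1/k_1)$ fixes the classes of $K$ and $F$, and the map $\gamma_\ell:V_\ell\to\End(H_\ell)$ is $\Gal(\bar k_1/k_1)$-equivariant.
\end{prop}

\begin{proof}
As a representation of $\SO(V)$, we have $C^+(V)\simeq\bigoplus_{i=0}^4\ext^{2i}V$. The summands are absolutely irreducible, of dimensions $1,36,126,84,9$. So $V$ occurs only once, and density of the monodromy gives
\begin{equation}\label{line}
\Hom_{\pi_1(U'(\C),s)}\bigl(V_\ell,\End_B(H_\ell)\bigr)=\Q_\ell\,\gamma_\ell.
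\end{equation}

Choose a finitely generated extension $k_1\subseteq\C$ of $k_0$ over which all of the following are defined: the curve $E$, the cover $U'\to U$, the point $s\in U'$, the isomorphism $X_\C\simeq X_s$, and the abelian scheme $\mathcal A$ with its action of $B$. The \'etale fundamental group of the resulting model of $U'$ over $k_1$ acts on $V_\ell$ by isometries, and on $H_\ell$ by $B$-linear maps. It contains the geometric fundamental group as a normal subgroup, and $\pi_1(U'(\C),s)$ has dense image in that subgroup. Hence it preserves the line (\ref{line}). In other words, it has a continuous character $\chi$ such that
\[
g\,\gamma_\ell(a)\,g^{-1}=\chi(g)\,\gamma_\ell(ga)
\]
for all $g$ and all $a\in V_\ell$. Squaring both sides and using (\ref{square}), we find that $\chi(g)^2=1$.

The rational point $s$ gives a homomorphism from $\Gal(\bar k_1/k_1)$ to the \'etale fundamental group. By smooth and proper base change, it induces the usual Galois actions on the cohomology of $X$ and of $\mathcal A_s$. An extension of $k_1$ of degree at most two makes $\chi$ trivial on $\Gal(\bar k_1/k_1)$.
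\end{proof}

\noindent\emph{Proof of Theorem B.} Take $k_1$ as in Proposition \ref{equivariant}. The group $\Gal(\bar k_1/k_1)$ acts on
\[
H^2(X_k,\Q_\ell)(1)=\Q_\ell K\oplus\Q_\ell F\oplus V_\ell
\]
through its image in $\Gal(k/k_0)$. This image is open, because $k_1\cap k$ is finite over $k_0$.

By Theorem \ref{Faltings}, $H_\ell$ is semisimple under $\Gal(\bar k_1/k_1)$. In characteristic zero, semisimplicity passes to tensor products, duals and subrepresentations, so $\End(H_\ell)$ and $V_\ell$ are semisimple too. It also passes from a subgroup of finite index to the whole group. This proves (i).

In (ii), it is clear that combinations of divisor classes have open stabilizer. For the converse, it is enough to treat a class $a\in V_\ell$ fixed by an open subgroup of $\Gal(\bar k_1/k_1)$. That subgroup also fixes $\gamma_\ell(a)$. By Theorem \ref{Faltings}, applied over a finite extension of $k_1$, we have $\gamma_\ell(a)\in Q\otimes\Q_\ell$, where $Q\subseteq\End(H)$ is the $\Q$-span of the endomorphisms of $\mathcal A_s$. Therefore
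\[
a\in\gamma^{-1}(Q)\otimes\Q_\ell.
\]
The elements of $Q$ are Hodge classes, and $\gamma$ is an injective morphism of Hodge structures. So $\gamma^{-1}(Q)$ consists of Hodge classes. By the Lefschetz $(1,1)$ Theorem, it lies in $\NS(X_\C)\otimes\Q=\NS(X_k)\otimes\Q$, which proves (ii). \qed

\end{document}
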